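\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rrel}{\mathcal{R}}
\newcommand{\lrel}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\r}{\mathbf{r}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{Counting the ends of a left cancellative semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Craik, Gray, Kilibarda, Mitchell and Ru\v skuc that an infinite finitely generated left cancellative semigroup has 1, 2 or infinitely many ends. The proof uses neither the structure theory of these semigroups nor Hopf's Theorem for groups, which it recovers as a special case. By testing rays against almost right ideals, we also reprove their invariance theorems for change of generators, finite Rees index and finite Green index.
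\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Hopf \cite{Hopf} and Freudenthal \cite{Freudenthal} showed that an infinite finitely generated group with finitely many ends has at most two. For semigroups there is more than one notion of end. The ends of the undirected Cayley graph are studied in \cite{JK} and \cite{KMC}. Craik, Gray, Kilibarda, Mitchell and Ru\v skuc \cite{CGKMR} instead use Zuther's ends of digraphs \cite{Zuther}, and extend Hopf's Theorem to left cancellative semigroups. Our main purpose is to simplify the proof of that extension.

The proof in \cite{CGKMR} begins by describing the $\rrel$-classes of a left cancellative semigroup. Right groups are reduced to Hopf's Theorem through a computation of the ends of Rees matrix semigroups. A second case is settled by counting infinite $\rrel$-classes, and a third by a recursive construction of rays and the choice of a minimal end. We replace these steps by one observation: if $S$ has finitely many ends, then left translations permute them, and so \emph{every end is represented in every right ideal $sS$}. It follows in a few lines that $S$ is one-ended or right simple. In the second case a pigeonhole argument in the Cayley graph finishes the proof.

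Several ingredients have earlier sources. Translates of rays are used in \cite[Lemma 3.6]{CGKMR}, and the proof of \cite[Theorem 3.7]{CGKMR} ends by translating by a vertex from which a given finite set cannot be reached, as we do in Lemma \ref{oneend}. Lemma \ref{twoends} is a form of the classical translation argument for groups. It applies because the Cayley graph is then almost undirected in the sense of Thomsen \cite{Thomsen}. Almost right ideals are a one-sided version of the almost invariant sets of group theory \cite{SW}. Invariance of Zuther's ends under quasi-isometries is treated in \cite{Craik} and \cite{Hamann}. Craik's thesis \cite{Craik} also contains the theorems of \cite{CGKMR} considered here and a classification of one-ended semigroups; we have not compared our proofs with those in the thesis.

The rest of this section contains the definitions and two elementary lemmas. Section \ref{ideals} deals with change of generators and finite Rees index. The main result, Theorem \ref{main}, is proved in Section \ref{hopf}. \emph{Its proof needs only K\"onig's Lemma and Lemma \ref{test}}, and can be read without Section \ref{ideals}. Section \ref{green} deals with finite Green index, and Section \ref{examples} gives two examples.

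Paths in a digraph $\Gamma$ are directed unless we say otherwise, and may have length $0$. A sequence $(v_0,v_1,\ldots)$ of distinct vertices is a \emph{forward ray} if every $(v_i,v_{i+1})$ is an edge, and an \emph{anti-ray} if every $(v_{i+1},v_i)$ is an edge. We use the word \emph{ray} for both. A \emph{tail} of a sequence is obtained by deleting finitely many initial terms. We use K\"onig's Lemma in the following form: if all out-degrees are finite and infinitely many vertices can be reached from some finite set, then there is a forward ray.

For rays $\r$ and $\r'$, write $\r\preccurlyeq\r'$ if there are infinitely many disjoint paths from $\r$ to $\r'$. Equivalently, every finite set of vertices is avoided by some path from $\r$ to $\r'$. Call a set $C$ of vertices \emph{almost closed} if the set $\partial C$ of its out-neighbours outside $C$ is finite.

\begin{lem}\label{test}
Let $\r$ and $\r'$ be rays in a digraph.
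\begin{enumerate}
\item[\rm (i)] If $C$ is almost closed, then $C$ or its complement contains a tail of $\r$.
\item[\rm (ii)] $\r\preccurlyeq\r'$ if and only if every almost closed set containing a tail of $\r$ contains a tail of $\r'$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) An edge of $\r$ that leaves $C$ ends in $\partial C$, so there are only finitely many such edges.

(ii) If an almost closed set $C$ contains a tail of $\r$ but no tail of $\r'$, then the finite set $\partial C\cup(\r\setminus C)\cup(\r'\cap C)$ meets every path from $\r$ to $\r'$. Conversely, suppose that a finite set $F$ meets all such paths. Let $C$ consist of the vertices reached from $\r$ by paths avoiding $F$. Then $\partial C\subseteq F$, and $C$ contains a tail of $\r$ and no vertex of $\r'$.
\end{proof}

In particular, $\preccurlyeq$ is a preorder, as shown by Zuther. Rays $\r$ and $\r'$ are \emph{equivalent} if $\r\preccurlyeq\r'\preccurlyeq\r$. The equivalence classes are the \emph{ends} of $\Gamma$, and they form a poset $\Omega\Gamma$.

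The next lemma is needed only for the results on subsemigroups.

\begin{lem}\label{arrows}
Let $\r$ be a ray and let $m\geq1$. From all but finitely many vertices of $\r$, draw an arrow to one of the next $m$ vertices in the direction of the edges of $\r$. Then some subsequence of $\r$ is a ray of the same kind with respect to the arrows.
\end{lem}
\begin{proof}
For a forward ray, start beyond the exceptional vertices and follow the arrows. For an anti-ray, the arrows lead from any vertex to an exceptional one, and each vertex receives at most $m$ arrows. Apply K\"onig's Lemma to the reversed arrows.
\end{proof}

Let $S$ be a semigroup with a finite generating set $A$, and let $S^1$ be $S$ with a new identity adjoined. The \emph{Cayley graph} $\Gamma(S,A)$ has vertex set $S$ and an edge $(x,xa)$, labelled $a$, for all $x\in S$ and $a\in A$. Thus the vertices reached from $x$ form the set $xS^1$, and every vertex is reached from $A$. A set $C$ is almost closed when $CA\setminus C$ is finite. By induction on word length, this holds if and only if
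\[
CW\setminus C\text{ is finite for every finite }W\subseteq S^1 .
\]
We call such a set $C$ an \emph{almost right ideal}.

\section{Ends and almost right ideals}\label{ideals}

In this section $S$ is any finitely generated semigroup. We write $A^{\leq N}$ for the set of products of at most $N$ elements of $A$, including $1$.

Almost right ideals do not depend on the generators, and rays can be replaced by objects that do not either. A \emph{coarse ray} is a sequence $\x=(x_0,x_1,\ldots)$ in $S$ in which no element occurs infinitely often and such that, for some finite $W\subseteq S^1$, either $x_{k+1}\in x_kW$ for all $k$, or $x_k\in x_{k+1}W$ for all $k$. Lemma \ref{test}(i) holds for coarse rays, with $CW\setminus C$ in place of $\partial C$ in the proof. We extend $\preccurlyeq$ to coarse rays by the condition in Lemma \ref{test}(ii). Two coarse rays with infinitely many common elements are then equivalent.

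\begin{prop}\label{generators}
Every coarse ray is equivalent to a ray in $\Gamma(S,A)$. Hence $\Omega\Gamma(S,A)$ is isomorphic to the poset of classes of coarse rays, which does not depend on $A$.
\end{prop}
\begin{proof}
Join consecutive terms of a coarse ray $\x$ by walks of length at most $N$, where $W\subseteq A^{\leq N}$. Each of these walks that contains a given vertex $v$ ends in the finite set $vA^{\leq N}$, so only finitely many do. Their concatenation is therefore a coarse ray equivalent to $\x$. Now erase its loops, as in \cite[Lemma 1.1]{CGKMR}: start at the first term, and repeatedly move to the term following the last occurrence of the current vertex. The resulting subsequence is a ray.
\end{proof}

We denote this poset by $\Omega S$. Let $T$ be a finitely generated subsemigroup of $S$. A coarse ray of $T$ is a coarse ray of $S$, and an almost right ideal of $S$ meets $T$ in an almost right ideal of $T$. So inclusion induces an order-preserving map $\iota:\Omega T\to\Omega S$.

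\begin{lem}\label{extend}
Suppose that $S\subseteq T^1H$ for a finite set $H\subseteq S^1$. If $C$ is an almost right ideal of $T$, then $CH$ is an almost right ideal of $S$.
\end{lem}
\begin{proof}
As in the rewriting process of \cite{CGR}, choose a finite $W\subseteq T^1$ with $HA\subseteq WH$. Then $CHA\subseteq CWH\subseteq CH\cup(CW\setminus C)H$.
\end{proof}

A subsemigroup $T$ has \emph{finite Rees index} if $S\setminus T$ is finite. It has \emph{finite Green index} \cite{GR} if $S\setminus T$ is a union of finitely many classes of $\rrel^T\cap\lrel^T$, where $x\,\rrel^T y$ means $xT^1=yT^1$ and $x\,\lrel^T y$ means $T^1x=T^1y$. In either case $T$ is finitely generated when $S$ is \cite[Theorem 4.3]{CGR}. We quote this only so that $\Omega T$ is defined.

\begin{thm}[{\cite[Corollary 2.4]{CGKMR}}]\label{rees}
If $T$ has finite Rees index in $S$, then $\iota:\Omega T\to\Omega S$ is an isomorphism of posets.
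\end{thm}
\begin{proof}
Let $n=|S\setminus T|$, and let $B\subseteq A$ be finite generating sets for $T$ and $S$. If $w_0,\ldots,w_n\in S^1$ and $xw_0,\ldots,xw_n$ are distinct, then some $w_i$ lies in $T^1$. We use this twice.

Let $\r$ be a ray in $\Gamma(S,A)$; after passing to a tail, it lies in $T$. For all but finitely many vertices $x$ of $\r$, one of the next $n+1$ vertices along its edges lies in $x(T\cap A^{\leq n+1})$. By Lemma \ref{arrows}, some subsequence of $\r$ is a coarse ray of $T$. So $\iota$ is onto.

Now let $\r$ and $\r'$ be rays in $\Gamma(T,B)$ with $\r\preccurlyeq\r'$ in $S$, and let $C$ be an almost right ideal of $T$ containing a tail of $\r$. Put $H=(S\setminus T)\cup\{1\}$. By Lemma \ref{extend}, $CH$ contains a tail of $\r'$. Any $n+1$ consecutive vertices of this tail have the form $ch,chb_1,\ldots,chb_1\cdots b_n$ with $c\in C$, $h\in H$ and $b_i\in B$. So one of them lies in $CW$, where $W=T^1\cap HB^{\leq n}$. Since $CW\setminus C$ is finite, $\r'$ meets $C$ infinitely often. Hence $\r\preccurlyeq\r'$ in $T$.
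\end{proof}

\section{Left cancellative semigroups with finitely many ends}\label{hopf}

In this section $S$ is an infinite semigroup that is \emph{left cancellative}, meaning that $sx=sy$ implies $x=y$. We fix a finite generating set $A$ and put $\Gamma=\Gamma(S,A)$. A semigroup $S$ is \emph{right simple} if $xS=S$ for all $x\in S$.

\begin{lem}\label{translate}
If $\Gamma$ has finitely many ends and $s\in S$, then every ray is equivalent to a ray in $sS$.
\end{lem}
\begin{proof}
The map $x\mapsto sx$ is injective, and it takes the out-neighbours of $x$ onto those of $sx$. So it takes rays to rays, and the paths from $s\r$ to $s\r'$ are exactly the images of the paths from $\r$ to $\r'$. Thus $s\r\preccurlyeq s\r'$ if and only if $\r\preccurlyeq\r'$. The induced map on the finite set $\Omega\Gamma$ is therefore injective, and hence onto.
\end{proof}

\begin{lem}\label{oneend}
If $\Gamma$ has finitely many ends and $S$ is not right simple, then all rays are equivalent.
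\end{lem}
\begin{proof}
For $f\in S$, let $D_f$ be the set of vertices from which $f$ can be reached. We claim that $D_f$ is finite. If not, then $D_f$ contains a ray by K\"onig's Lemma, since every path from $A$ to a vertex of $D_f$ lies in $D_f$. Let $x\in S$. By Lemma \ref{translate}, there is a path from $fxS$ to this ray, and hence to $f$. So $f=fxy$ for some $y\in S$. Cancelling $f$ from $fz=fxyz$ gives $z=xyz\in xS$ for all $z\in S$. As $x$ was arbitrary, $S$ is right simple, a contradiction.

Now let $\r$ and $\r'$ be rays and let $F\subseteq S$ be finite. Choose a vertex $x$ of $\r$ outside the finite set $\bigcup_{f\in F}D_f$. By Lemma \ref{translate}, there is a path from $xS$ to $\r'$, and hence one from $x$ to $\r'$. By the choice of $x$, it avoids $F$. So $\r\preccurlyeq\r'$.
\end{proof}

In the right simple case, multiplication on the right can be undone using finitely many elements.

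\begin{lem}\label{undo}
If $S$ is right simple and $F\subseteq S$ is finite, then there is a finite set $\overline F\subseteq S$ such that $x\in xf\overline F$ for all $x\in S$ and $f\in F$.
\end{lem}
\begin{proof}
For each $a\in A$ and $f\in F$, put into $\overline F$ one solution $w$ of $afw=a$. Then $xfw=x$ for all $x\in S^1a$.
\end{proof}

\begin{lem}\label{twoends}
If $\Gamma$ has finitely many ends and $S$ is right simple, then $\Gamma$ has at most two ends.
\end{lem}
\begin{proof}
In this proof, connectedness refers to the underlying undirected graph. Note that $\Gamma$ is connected. If $F$ is finite, then each ray has a tail in one component of $\Gamma-F$, and this component depends only on the end of the ray. Say that $F$ \emph{separates} two rays if their components differ.

Any two inequivalent rays are separated by some finite set. Indeed, by Lemma \ref{test}, some almost right ideal $C$ contains a tail of one and misses a tail of the other. If an edge $(x,xa)$ has exactly one endpoint in $C$, then, since $x\in xa\overline A$, its other endpoint lies in the finite set $C(A\cup\overline A)\setminus C$.

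As there are finitely many ends, we can choose a single finite connected set $F$ that separates every two inequivalent rays. Take $s\in S$ outside the finite set $F\overline F$. Then $sF\cap F=\emptyset$, because $sf\in F$ with $f\in F$ would give $s\in sf\overline F\subseteq F\overline F$. The map $x\mapsto sx$ is bijective, and so is an automorphism of $\Gamma$. Hence $sF$ is also connected and separates every two inequivalent rays.

Suppose that there are three pairwise inequivalent rays. Pass to tails avoiding $F\cup sF$, and join each of them to $F\cup sF$ by a shortest undirected path. Two of these paths arrive in the same one of the sets $F$ and $sF$. That set, the two paths and the two rays form a connected subgraph disjoint from the other set. So the other set does not separate the two rays, a contradiction.
\end{proof}

\begin{thm}[{\cite[Theorem 3.7]{CGKMR}}]\label{main}
An infinite finitely generated left cancellative semigroup has $1$, $2$ or infinitely many ends. If it has $2$, then it is right simple.
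\end{thm}
\begin{proof}
There is at least one end, by K\"onig's Lemma. If there are finitely many, apply Lemma \ref{oneend} or Lemma \ref{twoends}.
\end{proof}

\begin{cor}[{\cite[Corollary 3.8]{CGKMR}}]
If an infinite finitely generated cancellative semigroup is not a group, then it has $1$ or infinitely many ends.
\end{cor}
\begin{proof}
It suffices to show that a right simple cancellative semigroup is a group. Choose $x$ and $e$ with $xe=x$. Left cancellation gives $ez=z$ for all $z$, and right cancellation in $zex=zx$ gives $ze=z$. Every element has a right inverse, by right simplicity.
\end{proof}

\section{Finite Green index}\label{green}

Let $S$ be a left cancellative semigroup with a finite generating set $A$. Write $\rrel$ for $\rrel^S$, and put $U=\{u\in S:uS=S\}$. As in \cite{CGKMR}, we count separately the ends that lie in an $\rrel$-class and those that do not. The first lemma collects the parts of the structure theory in \cite[Section 3]{CGKMR} that this requires.

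\begin{lem}\label{units}
\begin{enumerate}
\item[\rm (i)] $uv\in U$ if and only if $u,v\in U$. So $U$ is empty or is a right simple semigroup generated by $A\cap U$.
\item[\rm (ii)] If $x,s\in S$ and $xs\,\rrel\,x$, then $s\in U$.
\item[\rm (iii)] If $U\neq\emptyset$, then the sets $xU$ are $\rrel$-classes, and they include all classes with more than one element. There is one such set if $U=S$, and there are $\aleph_0$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $uvS=S$, then $uS=S=uvS$, and cancelling gives $vS=S$. The converse is clear. In particular, if $u,v\in U$, then the solution $w$ of $uw=v$ lies in $U$.

(ii) If $x=xss'$ with $s'\in S^1$, then $z=ss'z\in sS$ for all $z\in S$.

(iii) The first assertion follows from (i) and (ii). If $x\notin U$, then the sets $x^kU$ are distinct, since $x^iU=x^jU$ with $i<j$ gives $x^{j-i}U=U$ and so $x\in U$.
\end{proof}

An $\rrel$-class $R$ is the difference of the almost right ideals $RS^1$ and $RS^1\setminus R$. So a ray either has a tail in $R$ or meets $R$ finitely often, and the alternative depends only on its end. Call a ray, and its end, \emph{inner} if it has a tail in some $\rrel$-class, and \emph{outer} otherwise. We put $\Omega\emptyset=\emptyset$.

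\begin{lem}\label{innerouter}
\begin{enumerate}
\item[\rm (i)] A ray is inner if and only if all but finitely many of its edges have labels in $U$.
\item[\rm (ii)] The number of inner ends is $|\Omega U|$ if $U=S$, and $\aleph_0\cdot|\Omega U|$ otherwise.
\item[\rm (iii)] Outer rays $\r$ and $\r'$ are equivalent if and only if the same right ideals contain tails of them.
\end{enumerate}
\end{lem}
\begin{proof}
(i) One direction is Lemma \ref{units}(ii). For the other, if $a,a'\in U$, then $xa$ and $xaa'$ lie in the $\rrel$-class $xU$.

(ii) Left multiplication by $x$ is an isomorphism from $\Gamma(U,A\cap U)$ onto the subdigraph induced on $xU$, and a path between two vertices of $xU$ stays in $xU$. Now use Lemma \ref{units}(iii).

(iii) Necessity follows from Lemma \ref{test}. For sufficiency, let $F$ be finite and let $f\in F$. If $fS^1$ contains a tail of $\r$, then some tail of $\r$ lies in $fS^1$ but outside the $\rrel$-class of $f$, and so cannot reach $f$. Otherwise $fS^1$ misses a tail of $\r'$. Thus, after passing to tails, no path from $\r$ to $\r'$ meets $F$. Such a path exists, since the right ideal generated by $\r$ meets $\r'$. So $\r\preccurlyeq\r'$, and symmetrically $\r'\preccurlyeq\r$.
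\end{proof}

Now let $T$ be a subsemigroup of finite Green index, and put $V=\{v\in T:vT=T\}$. The two lemmas above also apply to $T$, with $V$ in place of $U$.

\begin{lem}\label{compare}
\begin{enumerate}
\item[\rm (i)] $V=U\cap T$, and $v(S\setminus T)=S\setminus T$ for all $v\in V$.
\item[\rm (ii)] $V=T$ if and only if $U=S$.
\item[\rm (iii)] $|\Omega V|=|\Omega U|$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $v\in V$, then $vv\,\rrel\,v$, so $v\in U$. If $v\in U\cap T$, then $x\mapsto vx$ is a bijection of $S$ that permutes the $\rrel^T$-classes. Its inverse maps $S\setminus T$ into itself, and so permutes the finitely many classes there. Hence $v(S\setminus T)=S\setminus T$ and $vT=T$.

(ii) If $U=S$, use (i). If $V=T$, then $S$ has finitely many $\rrel$-classes, so $U=S$ by Lemma \ref{units}(iii).

(iii) Let $H$ consist of $1$ and one element of $U$ from each $\lrel^T$-class meeting $U\setminus T$. Then $H$ is finite and $U\subseteq T^1H$, so $U\subseteq V^1H$ by (i) and Lemma \ref{units}(i). If $U$ is finite there is nothing to prove. Otherwise $V\neq\emptyset$, and we show that $\iota:\Omega V\to\Omega U$ is bijective.

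If $C$ is an almost right ideal of $V$, then $CH$ is one of $U$ by Lemma \ref{extend}, and $CH\cap V=C$ by (i). So $\iota$ is injective.

Let $(x_k)$ be a ray in $\Gamma(U,A\cap U)$, which we may assume avoids $H$. Choose $y_k\in V$ with $x_k\in y_kH$. No element occurs infinitely often in $(y_k)$. Lemma \ref{undo}, applied to $U$, gives a finite $K\subseteq U^1$ with $y_k\in x_kK$ for all $k$. For each edge $(x_i,x_j)$ of the ray we have $y_j=y_iw$ with $w\in HAK$, and $w\in V$ by (i) and Lemma \ref{units}(i). So $(y_k)$ is a coarse ray of $V$. It is equivalent to $(x_k)$ in $U$, because $x_k\in y_kH$ and $y_k\in x_kK$. Hence $\iota$ is onto.
\end{proof}

\begin{thm}[{\cite[Theorem 4.3]{CGKMR}}]\label{greenthm}
If $T$ has finite Green index in a finitely generated left cancellative semigroup $S$, then $|\Omega T|=|\Omega S|$.
\end{thm}
\begin{proof}
By Lemmas \ref{innerouter}(ii) and \ref{compare}, $S$ and $T$ have the same number of inner ends. Take finite generating sets $B\subseteq A$ for $T$ and $S$. By Lemmas \ref{innerouter}(i) and \ref{compare}(i), a ray in $\Gamma(T,B)$ is outer in $T$ if and only if it is outer in $S$. It remains to show that $\iota$ is a bijection on outer ends. Let $n$ be the number of $\rrel^T$-classes in $S\setminus T$. For $x\in S$ we have $xS^1\setminus xT^1\subseteq x(S\setminus T)$, and so
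\begin{equation}\label{few}
xS^1\setminus xT^1\text{ meets at most $n$ of the $\rrel$-classes of $S$.}
\end{equation}

Let $\r$ and $\r'$ be outer rays in $\Gamma(T,B)$ that are equivalent in $S$. If a right ideal $I$ of $T$ contains a tail of $\r$, then $IS^1$ contains a tail of $\r'$. Any subpath of this tail lies in $xS^1$ for some $x\in I$. If it meets $n+1$ of the $\rrel$-classes, then it meets $xT^1\subseteq I$, by \eqref{few}. So $\r'$ meets $I$ infinitely often, and has a tail in $I$. By symmetry and Lemma \ref{innerouter}(iii), $\r$ and $\r'$ are equivalent in $T$.

Finally, let $\r$ be an outer ray in $\Gamma(S,A)$. It has a subsequence $(z_k)$ in $T$ whose terms lie in distinct $\rrel$-classes. Regard this as a ray directed like $\r$. By \eqref{few}, for all but finitely many $k$, one of the next $n+1$ terms in that direction lies in $z_kT$. By Lemma \ref{arrows}, we may pass to a subsequence whose consecutive terms are joined by paths in $\Gamma(T,B)$, all directed like $\r$. Two non-consecutive paths are disjoint, since otherwise two terms would be $\rrel$-related. Their concatenation is thus a coarse ray of $T$ sharing infinitely many vertices with $\r$. So the end of $\r$ is in the image of $\iota$.
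\end{proof}

\section{Examples}\label{examples}

The first example, a special case of \cite[Proposition 5.5]{CGKMR}, shows that Theorem \ref{main} fails without left cancellativity.

\begin{ex}
Let $L$ be a left zero semigroup with $m$ elements. The Cayley graph of $L\times\Z$ with respect to $L\times\{1,-1\}$ consists of $m$ disjoint copies of the usual Cayley graph of $\Z$. So $L\times\Z$ has $2m$ ends.
\end{ex}

The second shows why the inner ends in Theorem \ref{greenthm} were counted rather than matched by $\iota$.

\begin{ex}
Let $S=\Z\times\N_0$ under addition, and let $T$ be obtained by removing the elements $(k,0)$ with $k$ odd. These elements form one class of $\rrel^T=\lrel^T$, so $T$ has finite Green index. The coarse rays $((2k,1))_{k\geq0}$ and $((2k+1,1))_{k\geq0}$ of $T$ are equivalent in $S$, but lie in different $\rrel^T$-classes. Hence $\iota:\Omega T\to\Omega S$ is not injective.
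\end{ex}

\end{document}
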